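\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\BF}{\mathbb{F}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\uL}{\underline{\mathcal{L}}}
\newcommand{\RZ}{\underline{\mathcal{M}}_{\uL_0}^{\hat Z}}
\newcommand{\pow}[1]{[\![#1]\!]}
\newcommand{\lau}[1]{(\!(#1)\!)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Isom}{Isom}
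\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\begin{document}

\title{Rapoport--Zink spaces for families of local $\BP$-shtukas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Arasteh Rad and Hartl attach a Rapoport--Zink functor to a local $\BP$-shtuka over an arbitrary base scheme. They prove that its bounded version is a formal scheme locally formally of finite type when the base is a field, the shtuka is decent, and $\BP$ is smooth with connected reductive generic fiber. We prove this over every base scheme and for every flat affine group scheme $\BP$ of finite type, assuming only that the Newton polygon is locally constant. This assumption is equivalent to representability after adding arbitrary constant summands, and it is necessary for connected bounded families with a basic fiber.

For arbitrary families we give a necessary and sufficient valuative criterion. We make it explicit for $\GL_2$, and for minimal jumps of the Newton polygon in any rank. We also show that in general representability is not determined by the isogeny classes of the fibers.

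\noindent
{\it Mathematics Subject Classification (2020)\/}: 11G09, (11G18, 14L05, 14M15)
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\BF$ be a finite field with $q$ elements and let $\BP$ be a flat affine group scheme of finite type over $\BF\pow z$. A \emph{local $\BP$-shtuka} over an $\BF$-algebra $B$ is a $\BP$-torsor over $B\pow z$ which, after inverting $z$, is identified with its Frobenius pullback. These objects take the place of $p$-divisible groups with extra structure in the arithmetic of function fields. Let $\hat Z$ be a bound with reflex ring $\kappa\pow\xi$, let $\uL_0$ be a local $\BP$-shtuka over a $\kappa$-scheme $\bar T$, and put $\widehat T:=\bar T\,\widehat\times_\kappa\Spf\kappa\pow\xi$. We study the \emph{bounded Rapoport--Zink functor} on $\widehat T$-schemes
\begin{eqnarray*}
\RZ\colon\; S&\longmapsto&\bigl\{\,(\uL,\delta)\colon\ \uL\text{ is a local $\BP$-shtuka over $S$ bounded by $\hat Z$}\\
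&&\qquad\text{and }\delta\colon\uL\to\uL_{0,S}\text{ is a quasi-isogeny}\,\bigr\}\big/\cong.
\end{eqnarray*}

The model for this functor is the moduli space of Rapoport and Zink \cite[Theorem~2.16]{RZ}, which Hartl and Viehmann \cite[Theorem~6.3]{HV1} transferred to local shtukas for split reductive groups. For smooth $\BP$, Arasteh Rad and Hartl show that the unbounded functor is an ind-scheme for every $\bar T$; see \cite[Theorem~4.4]{AH}. Their representability theorem \cite[Theorem~4.18]{AH} states that $\RZ$ is a separated formal scheme, locally formally of finite type, if in addition the generic fiber of $\BP$ is connected reductive and $\uL_0$ is a trivialized decent shtuka over a field. Later Hamacher and Viehmann \cite[Theorem~1.2]{HaV} proved that the underlying affine Deligne--Lusztig varieties are locally of finite type for more general boundedness conditions, in both equal and mixed characteristic. Hartl and Xu \cite{HX} extended Rapoport--Zink uniformization to colliding legs. In these works $\uL_0$ is defined over a field. The finiteness proofs in \cite{HV1,AH,HaV} approximate all points by points over one finite field, and this is not possible when $\uL_0$ varies in a family.

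In this article we treat families. Our main result is Theorem~\ref{ThmMain}.
\begin{quote}
\emph{If the Newton polygon of $\uL_0$ is locally constant on $\bar T$, then $\RZ$ is a formal scheme which is separated and locally formally of finite type over $\widehat T$.}
\end{quote}
The scheme $\bar T$ need not be noetherian, normal or reduced. We assume no decency, and $\BP$ need not be smooth or generically reductive. Over a field the hypothesis is empty, so the theorem contains \cite[Theorem~4.18]{AH}. For an arbitrary family it applies to the completion along each Newton stratum; see Corollary~\ref{CorStrata}.

One would like to know exactly which families have a representable Rapoport--Zink functor. Theorem~\ref{ThmCriterion} gives a necessary and sufficient valuative criterion for all $\BP$, $\hat Z$ and $\uL_0$. In Chapter~\ref{ChapJump} we deduce two converses to the main result. Firstly, the Newton polygon is locally constant if and only if the bounded Rapoport--Zink functors of all direct sums $\iota_*\uL_0\oplus\uL_1$ are formal schemes, where $\iota$ is a fixed faithful representation and $\uL_1$ is a constant local shtuka (Theorem~\ref{ThmStable}). Secondly, if $\bar T$ is connected, and $\uL_0$ is bounded by $\hat Z$ and has a basic fiber, then $\RZ$ itself is a formal scheme only if the Newton polygon is constant (Theorem~\ref{ThmBasic}).

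The unrestricted converse is false. For $\GL_2$ the functor is a formal scheme for all bounds if and only if the isoclinic locus is open. For $\GL_r$ and minimal jumps of the Newton polygon the answer depends on the integral points of a triangle. Both statements are in Theorem~\ref{ThmExplicit}. For larger jumps we do not have an explicit form of the criterion, and no such form can involve only the fibers. Namely, Example~\ref{ExRank4} gives two families of rank four with isogenous geometric fibers, of which exactly one has representable functors for all bounds.

Our proof has two parts. In the infinitesimal direction we show that the Frobenius of $\RZ$ pulls back bounded subschemes to bounded subschemes. This is a quantitative form of the rigidity of quasi-isogenies \cite[Proposition~2.11]{AH}, and it replaces the algebraization argument of \cite[Lemmas~4.21 and~4.23]{AH}. In the topological direction we estimate how much the pole order of a quasi-isogeny can drop under specialization. For this we use the technique of completely slope divisible objects due to Zink \cite{Zink} and Oort and Zink \cite{OZ}.

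\subsection{Notation and Conventions}

We write $\sigma$ for the $q$-Frobenius of an $\BF$-algebra $B$, and we extend it to $B\lau z$ by $\sigma(z)=z$. We fix a finite extension $R=\kappa\pow\xi$ of $\BF\pow\zeta$. The generic fiber of $\BP$ is denoted by $P$. We also fix a closed embedding $\iota\colon\BP\hookrightarrow\GL_r$ for which $\GL_r/\BP$ is quasi-affine. By \cite[Proposition~1.3]{PR} there is such an embedding into some $\GL_{r-1}\times\mathbb G_m$, and we compose it with the block embedding into $\GL_r$, whose quotient is affine.

An \emph{isocrystal} over $B$ is a $B\lau z$-module $N$ of the form $\Lambda[\frac1z]$, with $\Lambda$ finite projective over $B\pow z$, together with an isomorphism $\tau\colon\sigma^*N\to N$. Every such $\Lambda\subset N$ is called a \emph{lattice}, and $\tau\Lambda$ stands for $\tau(\sigma^*\Lambda)$. We put
\[
d(\Lambda,\Lambda')\;:=\;\min\{\,n\ge0\colon z^n\Lambda\subset\Lambda'\subset z^{-n}\Lambda\,\}.
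\]
This is a metric, and it does not increase under base change. We call $\Lambda$ \emph{$c$-bounded} if $d(\Lambda,\tau\Lambda)\le c$. In this case $d(\Lambda,\tau^n\Lambda)\le nc$ for all $n\ge0$. If $B$ is perfect we view $\tau$ as a $\sigma$-linear bijection of $N$.

Formal schemes are meant in the sense of \cite[\S\,10]{EGA}. A formal scheme over $\widehat T$ is \emph{locally formally of finite type} if, above each affine open $\Spec A\subset\bar T$, it is covered by formal spectra of adic rings $\hat B$ which have a finitely generated ideal of definition $I$ with $\hat B/I$ of finite type over $A$. If $A$ is noetherian then so is $\hat B$, and this is the usual notion.

\section{Local \texorpdfstring{$\BP$}{P}-Shtukas and Their Rapoport--Zink Functors}

\subsection{Bounded Local \texorpdfstring{$\BP$}{P}-Shtukas}

A \emph{local $\BP$-shtuka} $\uL=(\mathcal E,\tau)$ over $B$ consists of an {\it fppf} $\BP$-torsor $\mathcal E$ over $\Spec B\pow z$ and an isomorphism $\tau\colon\sigma^*\mathcal E[\frac1z]\to\mathcal E[\frac1z]$. A \emph{quasi-isogeny} is an isomorphism of the torsors over $B\lau z$ which commutes with $\tau$. A local $\BP$-shtuka over a scheme is a compatible system of local $\BP$-shtukas over the affine schemes mapping to it. For smooth $\BP$ this is equivalent to the definition by loop group torsors; see \cite[Proposition~2.4]{AH} and \cite[\S\,1.3]{Zhu}. The pushout $\iota_*\uL$ is an isocrystal of rank $r$ with a lattice.

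\begin{definition}\label{DefBound}
A \emph{bound} $\hat Z$ is a condition on isomorphism classes of local $\BP$-shtukas over $R$-algebras $B$ in which $\xi$ is nilpotent, with the following two properties.
\begin{itemize}
\item[(B1)] For every $\uL$ over $B$ there is an ideal $I\subset B$ such that a base change $\uL_{B'}$ is bounded by $\hat Z$ if and only if $IB'=0$.
\item[(B2)] For every $e$ there is an integer $c(e)$ such that the lattice of $\iota_*\uL$ is $c(e)$-bounded whenever $\uL$ is bounded by $\hat Z$ and $\xi^e=0$ in $B$.
\end{itemize}
\end{definition}

For example, the condition that the lattice be $c$-bounded is a bound, which we call $\hat Z_c$. The bounds of \cite[Definition~4.8]{AH} with reflex ring $R$ satisfy (B1) by \cite[Proposition~4.11]{AH}. They satisfy (B2) because their representatives are quasi-compact schemes modulo each power of $\xi$. We regard this last property as part of their definition. It is used in the proof of \cite[Lemma~4.23]{AH} and is required explicitly in \cite[Definition~2.2]{HV2}.

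\subsection{The Rapoport--Zink Functor of a Family}\label{SectFunctor}

Representability over $\widehat T$ is local on $\bar T$, so we assume that $\bar T=\Spec A$. Let $N$ be the isocrystal of $\iota_*\uL_0$ and let $\Lambda_0\subset N$ be its lattice. We use the symbol $\Lambda_0$ also after base change.

\begin{definition}
For an $A[\xi]$-algebra $B$ in which $\xi$ is nilpotent, $\CM(B):=\RZ(B)$ is the set of isomorphism classes of pairs $(\uL,\delta)$, where $\uL$ is a local $\BP$-shtuka over $B$ bounded by $\hat Z$ and $\delta\colon\uL\to\uL_{0,B}$ is a quasi-isogeny. By means of $\delta$ such a pair determines a lattice $\Lambda\subset N_B$. For $n\ge1$ we let $\CM^n\subset\CM$ be the subfunctor on which $\xi^n=0$ and $d(\Lambda,\Lambda_0)\le n$.
\end{definition}

In \cite{AH} the quasi-isogeny is given only modulo $\zeta$. This defines the same functor by \cite[Remark~4.2]{AH}. The following lemma is standard; compare \cite[\S\,1.2]{Zhu}.

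\begin{lemma}\label{LemmaInd}
Each $\CM^n$ is a separated scheme of finite type over $A$. For $x\in\CM(B)$, the locus where $x$ lies in $\CM^n$ is cut out by a finitely generated ideal of $B$, which is zero for large $n$.
\end{lemma}

\begin{proof}
The condition $d(\Lambda,\Lambda_0)\le n$ says that finitely many Laurent series have poles of order at most $n$. This proves the second assertion. The lattices satisfying this condition are parametrized by a projective $A$-scheme $\Gr^n$; see \cite[\S\,1.1]{Zhu}. By (B1) it suffices to show that the pairs $(\uL,\delta)$, without the bound, form a quasi-compact locally closed subfunctor of the functor of lattices.

The Frobenius of $\uL$ is determined by $\delta$. Given a lattice $\Lambda$ over $B$, the scheme $W=\Isom(B\pow z^r,\Lambda)/\BP$ is quasi-affine and of finite type over $B\pow z$. The torsor of $\uL_0$ defines a section $w$ of $W$ over $B\lau z$. Pairs $(\uL,\delta)$ with lattice $\Lambda$ correspond to extensions of $w$ to $B\pow z$, and there is at most one of these. Embed $W$ as an open subscheme in a closed subscheme $\overline W$ of an affine space over $B\pow z$. After a base change $B\to B'$, the section $w$ extends to $\overline W$ if and only if the finitely many polar coefficients of its coordinates vanish in $B'$. The extension lands in $W$ if and only if it does so along $z=0$, which is a quasi-compact open condition.
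\end{proof}

We give $|\CM|:=\bigcup_n|\CM^n|$ the limit topology.

\section{Isocrystals over Fields and Valuation Rings}\label{ChapIsoc}

In this chapter all isocrystals have rank at most $r$. We put $s:=r!$ and $\varphi:=\tau^s$.

\subsection{Split Lattices}\label{SectSplit}

Let $N$ be an isocrystal over an algebraically closed field. By the Dieudonn\'e--Manin classification \cite[Theorem~2.4.5]{Laumon} it is a direct sum of simple isocrystals. There is one of these for each rational slope $\lambda$. It is defined over $\BF$, and its rank is the denominator of $\lambda$. In particular $N$ has an \emph{eigenbasis}, that is, a basis with $\varphi e_i=z^{a_i}e_i$ and $a_i\in\BZ$. The numbers $a_i/s$ are the slopes of $N$, counted with multiplicity. In increasing order they form the Newton polygon. We call a lattice \emph{split} if it is spanned by an eigenbasis. Comparing coordinates we find
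\begin{equation}\label{EqEigen}
\{\,x\in N\colon\varphi x=z^ax\,\}\;=\;\bigoplus_{a_i=a}\BF_{q^s}\lau z\,e_i .
\end{equation}
By scaling an eigenvector so that it is primitive in a given lattice $\Lambda$ we also find
\begin{equation}\label{EqSlope}
|m+js\lambda|\;\le\;d(\Lambda,z^m\varphi^j\Lambda)\qquad\text{for all $m,j\in\BZ$ and all slopes $\lambda$ of $N$.}
\end{equation}
In particular the slopes lie in $[-c,c]$ if $\Lambda$ is $c$-bounded.

We will use the \emph{Fitting decomposition}. If $\Psi=(z^{-a}\varphi)^{\pm1}$ maps $\Lambda$ into itself, then $\Lambda=\Lambda'\oplus\Lambda''$, where $\Psi$ is bijective on $\Lambda'$ and topologically nilpotent on $\Lambda''$. By Lang's theorem $\Lambda'$ has a basis fixed by $\Psi$. It spans the part of $N$ of slope $a/s$, and $\Lambda''$ spans the sum of the other isoclinic parts.

The next lemma is the analog of \cite[Proposition~12]{Zink}; see also \cite[Propositions~2.17 and~2.18]{RZ}.

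\begin{lemma}\label{LemmaSplit}
Every $c$-bounded lattice $\Lambda$ has distance at most $C:=2r^2sc$ from a split lattice.
\end{lemma}

\begin{proof}
We only use that $d(\Lambda,\varphi\Lambda)\le sc$. Let $a/s$ be the smallest slope and put $\Psi=z^{-a}\varphi$. Then $d(\Lambda,\Psi\Lambda)\le2sc$ by \eqref{EqSlope}. Since $\Psi$ maps each split lattice into itself, the sum $L=\sum_{i\ge0}\Psi^i\Lambda$ is a lattice. The images of $\Lambda+\ldots+\Psi^i\Lambda$ in $L/zL$ are non-zero and increase strictly until they exhaust this space. Hence $L=\sum_{i<r}\Psi^i\Lambda$ by Nakayama's lemma. It follows that $d(\Lambda,L)\le2rsc$ and $d(L,\varphi L)\le sc$. In the Fitting decomposition $L=L'\oplus L''$ the summand $L'$ is non-zero and split. We repeat the construction with $L''$, and after at most $r$ steps we reach a split lattice.
\end{proof}

\begin{corollary}\label{CorConstr}
For an isocrystal over a ring $A$, the set of points of $\Spec A$ with a given Newton polygon is constructible. The Newton polygon is locally constant if and only if it does not change under specialization.
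\end{corollary}

\begin{proof}
Let $\Lambda$ be a $c$-bounded lattice, which we may assume free, and fix $n>4C$. At each geometric point the exponents of the elementary divisors of $\varphi^n\Lambda$ with respect to $\Lambda$ differ from the $na_i$ by at most $2C$. So they determine the Newton polygon. They are in turn determined by the vanishing or non-vanishing of finitely many coefficients of the minors of $\varphi^n$. For the last assertion note that a constructible set which is stable under generization is open.
\end{proof}

By the \emph{Newton polygon of $\uL_0$} we mean that of $\iota_*\uL_0$.

\subsection{Specialization of Lattices}

From now on $V$ denotes a valuation ring containing $\BF$, with algebraically closed fraction field $K$ and residue field $k$. It is perfect and strictly henselian, and $V\pow z$ is a local ring. Every specialization of points in an $\BF$-scheme is induced by a morphism from some $\Spec V$.

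Let $N$ be an isocrystal over $V$, with fibers $N_K$ and $N_k$. Since the schemes $\Gr^n$ are projective, the map $\Lambda\mapsto\Lambda_K$ is a bijection between the lattices of $N$ and those of $N_K$. It commutes with $\tau$. It also preserves and reflects inclusions, and hence preserves distances, because $V\lau z\cap K\pow z=V\pow z$. We call $\Lambda$ \emph{generically split} if $\Lambda_K$ is split, and we write
\[
d_k(\Lambda,\Lambda')\;:=\;d(\Lambda_k,\Lambda'_k)\;\le\;d(\Lambda,\Lambda').
\]
Part (a) of the following lemma is a variant of \cite[Propositions~1.3 and~2.3]{OZ}; see also \cite[Proposition~2.10]{HK}.

\begin{lemma}\label{LemmaPeel}
Let $\Lambda\subset N$ be generically split and let $a/s$ be the largest or the smallest slope of $N_K$. Let $h$ and $h_0$ be its multiplicities in $N_K$ and $N_k$. Then $h_0\le h$.
\begin{enumerate}
\item If $h_0=h$, there is a decomposition of isocrystals $N=N'\oplus N''$ with $\Lambda=\Lambda'\oplus\Lambda''$, such that $\Lambda'$ has a basis of $h$ solutions of $\varphi x=z^ax$ and $\Lambda''$ is generically split.
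\item If $0<h_0<h$, the isocrystal $N$ has an endomorphism $u\ne0$ with $u_k=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By duality we may assume that $a/s$ is the largest slope. Then $\Psi=z^a\varphi^{-1}$ maps $\Lambda_K$, and hence $\Lambda$, into itself. For $n\ge rm$ the endomorphism $\Psi^n$ of the free $V$-module $\Lambda/z^m\Lambda$ has rank $mh$ over $K$ and rank $mh_0$ over $k$. Thus $h_0\le h$.

We claim that every $x\in\Lambda_K$ with $\Psi x=x$ lies in $\Lambda$. In a basis of $\Lambda$ the equation reads $\sigma^s(x)=Dx$ for a matrix $D=\sum D_iz^i$ over $V\pow z$. Writing $x=\sum x_nz^n$ we obtain
\[
\sigma^s(x_n)\;=\;D_0x_n+D_1x_{n-1}+\ldots+D_nx_0 .
\]
Suppose that $x_0,\ldots,x_{n-1}$ are integral but $x_n$ is not, and let $\gamma<0$ be the smallest valuation of an entry of $x_n$. The equation gives $q^s\gamma\ge\gamma$, which is absurd. This proves the claim.

(a) Diagonalize the matrix of $\Psi^n$ on $\Lambda/z^m\Lambda$ by row and column operations over $V$. As the two ranks agree, all non-zero diagonal entries are units. So the image and the kernel are direct summands whose formation commutes with passage to $K$ and to $k$. They are complementary over $k$, and hence over $V$. They are the intersections of $\Lambda/z^m\Lambda$ with the Fitting summands over $K$. Therefore they are independent of $n$ and compatible as $m$ varies. In the limit we obtain $\Lambda=\Lambda'\oplus\Lambda''$ with $\Psi$ bijective on $\Lambda'$. Over $K$ this is the decomposition into the parts of slope equal to $a/s$ and less than $a/s$. So both summands become $\tau$-stable after inverting $z$, and both are generically split.

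By the claim an eigenbasis of $\Lambda'_K$ lies in $\Lambda'$. Its determinant $\Delta$ with respect to a basis of $\Lambda'$ has non-zero constant term $\Delta_0$. It satisfies $\sigma^s(\Delta)=\varepsilon\Delta$ for a unit $\varepsilon\in V\pow z$, because $\Psi$ is bijective on $\Lambda'$. Thus $\Delta_0^{q^s-1}$ is a unit, and the eigenbasis is a basis of $\Lambda'$.

(b) By the claim and \eqref{EqEigen}, the solutions of $\varphi x=z^ax$ in $N$ and in $N_k$ form $\BF_{q^s}\lau z$-vector spaces of dimensions $h$ and $h_0$. Hence there is a solution $e\ne0$ in $N$ with $e_k=0$.

The operator $z^a\varphi$ maps the dual lattice $\Lambda^\vee$ into itself. Its fixed points in $\Lambda^\vee/z^m\Lambda^\vee$ are the solutions of a system $y=D'\sigma^s(y)$ over $V$, which defines an \'etale $V$-scheme. Since $V$ is henselian, fixed points lift uniquely from $k$ to $V$ for every $m$. As $h_0>0$, we obtain a fixed vector $\ell\ne0$ in $\Lambda^\vee$.

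The map $u_0=e\otimes\ell\colon N\to N$ is non-zero, commutes with $\varphi$, and vanishes over $k$. For $\alpha\in\BF_{q^s}$ the map $u=\sum_{i=0}^{s-1}\alpha^{q^i}\tau^iu_0\tau^{-i}$ commutes with $\tau$ and vanishes over $k$. By the linear independence of characters it is non-zero for some $\alpha$.
\end{proof}

\begin{proposition}\label{PropConstant}
If $N_K$ and $N_k$ have the same Newton polygon, then all $c$-bounded lattices $\Lambda,\Lambda_0\subset N$ satisfy $d(\Lambda,\Lambda_0)\le d_k(\Lambda,\Lambda_0)+4C$.
\end{proposition}

\begin{proof}
By Lemma~\ref{LemmaSplit} there are generically split lattices $L$ and $L_0$ at distance at most $C$ from $\Lambda$ and $\Lambda_0$. Repeated use of Lemma~\ref{LemmaPeel}(a) shows that both have an eigenbasis over $V$. By \eqref{EqEigen} the base change matrix and its inverse have entries in $\BF_{q^s}\lau z$. Since $\BF_{q^s}$ injects into $k$, we get $d(L,L_0)=d_k(L,L_0)$. Now apply the triangle inequality over $V$ and over $k$.
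\end{proof}

\section{Representability of the Bounded Rapoport--Zink Functor}

\subsection{A Valuative Criterion}

We keep the notation of Section~\ref{SectFunctor} and make no assumption on the Newton polygon.

\begin{theorem}\label{ThmCriterion}
For $\bar T=\Spec A$ the following are equivalent.
\begin{enumerate}
\item $\CM$ is a formal scheme.
\item $\CM$ is a formal scheme which is separated and locally formally of finite type over $\widehat T$.
\item For every $n$ there is an $m\ge n$ with the following property. For every $V$ and every point of $\CM(V)$ whose lattice satisfies $d_k(\Lambda,\Lambda_0)\le n$, we have $d(\Lambda,\Lambda_0)\le m$.
\end{enumerate}
\end{theorem}

We prepare the proof by two lemmas. Write $Q:=\#\kappa=q^f$. We view $\CM$ as a functor on $\kappa$-algebras by including the structure map $A[\xi]\to B$ in the datum of a point. Base change along $\sigma^f\colon B\to B$ then defines an endomorphism $\Fr$ of $\CM$.

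\begin{lemma}\label{LemmaFrob}
For every $n$ there is an $n'$ with $\Fr^{-1}(\CM^n)\subset\CM^{n'}$.
\end{lemma}

\begin{proof}
Choose $c_0$ such that $\Lambda_0$ is $c_0$-bounded. Let $x\in\CM(B)$ have lattice $\Lambda$, and assume that $\Fr(x)\in\CM^n(B)$. This means that $\xi^{Qn}=0$ in $B$ and that $(\sigma^f)^*\Lambda$ and $(\sigma^f)^*\Lambda_0$ have distance at most $n$. Applying the isomorphism $\tau^f$ we get $d(\tau^f\Lambda,\tau^f\Lambda_0)\le n$. By (B2) we conclude that
\[
d(\Lambda,\Lambda_0)\;\le\;d(\Lambda,\tau^f\Lambda)+n+d(\tau^f\Lambda_0,\Lambda_0)\;\le\;f\,c(Qn)+n+fc_0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{LemmaCompletion}
Let $X\hookrightarrow\CM^n$ be a finitely presented closed immersion and let $Y\subset X$ be an affine open subscheme. Let $\CM_Y\subset\CM$ be the subfunctor of the points which land in $Y$ set-theoretically. Then $\CM_Y=\Spf\hat B$ for an adic ring $\hat B$ which has a finitely generated ideal of definition $I$ with $\Spec\hat B/I=Y$.
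\end{lemma}

\begin{proof}
For $x\in\CM(B)$ let $J(x)\subset B$ be the ideal cutting out the preimage of $X$. It is finitely generated by Lemma~\ref{LemmaInd}. We have $J(\Fr^jx)=J(x)^{[Q^j]}$, the ideal generated by the $Q^j$-th powers of the elements of $J(x)$. By Lemma~\ref{LemmaFrob} the functor $\Fr^{-j}(X)$ is a closed subscheme of some $\CM^l$, and $X$ is defined in it by a finitely generated nilpotent ideal. So its open subscheme $Y_j$ with underlying space $Y$ is affine, say $Y_j=\Spec B_j$. For $x\in\CM_Y(B)$ the ideal $J(x)$ is nilpotent. Hence $\CM_Y=\bigcup_jY_j$.

Let $I_j\subset B_j$ be the ideal of $Y=Y_0$. Then $B_i=B_j/I_j^{[Q^i]}$ for $i\le j$. Since $I_j^{[Q^i]}\subset I_j^h$ for $h\le Q^i$, the ring $B^{(h)}:=B_j/I_j^h$ does not depend on $j$ once $Q^j\ge h$. As each $I_j$ is nilpotent, the projective systems $(B_j)_j$ and $(B^{(h)})_h$ define the same functor. For $h\le h'$ the map $B^{(h')}\to B^{(h)}$ is surjective, and its kernel is the $h$-th power of the finitely generated kernel of $B^{(h')}\to B^{(1)}$. By \cite[Chapter~0, Proposition~7.2.7]{EGA} the limit $\hat B$ of such a system is adic, with a finitely generated ideal of definition $I$ satisfying $\hat B/I^h=B^{(h)}$.
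\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmCriterion}]
Condition (c) says that all generizations of points of $|\CM^n|$ lie in $|\CM^m|$. Clearly (b) implies (a).

Assume (a). An affine open formal subscheme of $\CM$ has the same underlying space as an affine scheme mapping to $\CM$. So it is set-theoretically contained in some $\CM^m$. Finitely many of these open sets cover the quasi-compact set $|\CM^n|$, and they are stable under generization. This proves (c).

Assume (c) and write $m=m(n)$. Fix $n$, and let $W\subset|\CM|$ be the set of specializations of points outside $|\CM^{m(n)}|$. Then
\[
|\CM^n|\;\subset\;U:=|\CM|\smallsetminus W\;\subset\;|\CM^{m(n)}| .
\]
For each $l$ the set $E=|\CM^{m(l)}|\smallsetminus|\CM^{m(n)}|$ is quasi-compact and open in $\CM^{m(l)}$ by Lemma~\ref{LemmaInd}. So its closure $\overline E$ consists of the specializations of its points; see \cite[Tag~0903]{Stacks}. By (c) we have $W\cap|\CM^l|=\overline E\cap|\CM^l|$. Thus $U$ is open in $|\CM|$.

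Every affine open subscheme $Y\subset\CM^{m(n)}$ which is contained in $U$ is therefore open in $|\CM|$. As $n$ and $Y$ vary, the $\CM_Y$ form a covering of $\CM$ by open subfunctors. By Lemma~\ref{LemmaCompletion} the functor $\CM$ is a formal scheme locally formally of finite type. It is separated because all the $\CM^n$ are.
\end{proof}

\subsection{Families with Constant Newton Polygon}

\begin{theorem}\label{ThmMain}
Let $\BP$ be a flat affine group scheme of finite type over $\BF\pow z$ and let $\hat Z$ be a bound. Let $\uL_0$ be a local $\BP$-shtuka over an arbitrary $\kappa$-scheme $\bar T$, and assume that its Newton polygon is locally constant. Then $\RZ$ is a formal scheme which is separated and locally formally of finite type over $\widehat T$.
\end{theorem}

\begin{proof}
We may assume that $\bar T$ is affine. Choose $c\ge c(1)$ such that $\Lambda_0$ is $c$-bounded. For a point of $\CM(V)$ we have $\xi=0$ in $V$, so its lattice is $c$-bounded by (B2). By Proposition~\ref{PropConstant}, condition (c) of Theorem~\ref{ThmCriterion} holds with $m=n+4C$.
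\end{proof}

\begin{corollary}\label{CorStrata}
Let $\uL_0$ be arbitrary, and let $T_1\hookrightarrow\bar T$ be an immersion locally of finite presentation along which the Newton polygon is constant. Then the formal completion of $\RZ$ along the preimage of $T_1$ is a formal scheme which is separated and locally formally of finite type over $\widehat T$.
\end{corollary}

\begin{proof}
We may assume that $\bar T$ is affine and that $T_1$ is closed. The restriction of $\uL_0$ to $T_1$ satisfies condition (c) of Theorem~\ref{ThmCriterion}. By the proof of that theorem, the preimage of $T_1$ in $|\CM|$ has an open covering by affine open subschemes $Y$ of the schemes $X=\CM^n\times_{\bar T}T_1$. The $\CM_Y$ form an open covering of the completion, and Lemma~\ref{LemmaCompletion} applies to them.
\end{proof}

\section{Families with Non-Constant Newton Polygon}\label{ChapJump}

\subsection{Converses to the Representability Theorem}

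Let $N$ be an isocrystal over $V$ with a lattice $\Lambda_0$. A sequence of lattices $\Lambda_n$ is called \emph{escaping} if all $\Lambda_n$ are $c$-bounded for one $c$, the numbers $d_k(\Lambda_n,\Lambda_0)$ are bounded, and the numbers $d(\Lambda_n,\Lambda_0)$ are unbounded. This does not depend on $\Lambda_0$. For $\BP=\GL_r$ every $c$-bounded lattice is a point of the Rapoport--Zink functor with bound $\hat Z_c$. So by Theorem~\ref{ThmCriterion} this functor is not a formal scheme if the pullback of $\uL_0$ to some $V$ has an escaping sequence of $c$-bounded lattices.

\begin{lemma}\label{LemmaEscape}
The isocrystal $N=N'\oplus N''$ has an escaping sequence in each of the following cases.
\begin{enumerate}
\item $N'_k$ is isoclinic and $N'_K$ is not.
\item $N'$ has an endomorphism $u\ne0$ with $u_k=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since we can add a fixed lattice of $N''$, we may assume that $N=N'$. Let $\Lambda_0$ be $c$-bounded.

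(a) Let $a/s$ be the slope of $N_k$ and put $\Lambda_n=(z^{-a}\varphi)^n\Lambda_0$. These lattices are $c$-bounded. The isometry $z^{-a}\varphi$ fixes the split lattices of $N_k$, so $d_k(\Lambda_n,\Lambda_0)$ is bounded. As $N_K$ has a slope different from $a/s$, the distance $d(\Lambda_n,\Lambda_0)$ is unbounded by \eqref{EqSlope}.

(b) The map $g_n=1+z^{-n}u$ commutes with $\tau$. So its determinant is fixed by $\sigma$ and lies in $\BF\lau z$. It therefore equals its image in $k\lau z$, which is $1$. Thus $g_n$ is an automorphism of $N$, and $\Lambda_n=g_n\Lambda_0$ is a $c$-bounded lattice with $d_k(\Lambda_n,\Lambda_0)=0$. The pole order of $g_n$ tends to infinity, and so does $d(\Lambda_n,\Lambda_0)$.
\end{proof}

Case (a) is modeled on the graphs of the powers of Frobenius, which all meet above a supersingular point of a modular curve.

\begin{theorem}\label{ThmStable}
For a local $\BP$-shtuka $\uL_0$ over a $\kappa$-scheme $\bar T$ the following are equivalent.
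\begin{enumerate}
\item The Newton polygon of $\uL_0$ is locally constant.
\item For every $r'$, every local $\GL_{r'}$-shtuka $\uL_1$ over $\BF$ and every bound for $\GL_{r+r'}$, the Rapoport--Zink functor of $\iota_*\uL_0\oplus\uL_{1,\bar T}$ is a formal scheme.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{ThmMain} shows that (a) implies (b). If (a) fails, then by Corollary~\ref{CorConstr} there is a morphism $\Spec V\to\bar T$ such that the pullback $N$ of $\iota_*\uL_0$ has different Newton polygons over $K$ and $k$. We split off the part of largest generic slope by Lemma~\ref{LemmaPeel}(a) as long as this is possible. The process cannot exhaust $N$. So it stops at a direct summand $N'$ whose largest generic slope $\lambda$ has multiplicities $h_0<h$.

Let $N_1$ be an isoclinic isocrystal over $\BF$ of slope $\lambda$ and rank $r'>0$, and let $\uL_1$ be given by a lattice in it. In $N'\oplus N_{1,V}$ the slope $\lambda$ has multiplicities $0<h_0+r'<h+r'$. By Lemmas~\ref{LemmaPeel}(b) and~\ref{LemmaEscape}(b), used with $r+r'$ in place of $r$, the isocrystal $N\oplus N_{1,V}$ has an escaping sequence. So (b) fails for some bound $\hat Z_c$.
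\end{proof}

Let $\chi\colon\mathbb G_m\to P$ be a central cocharacter defined over $\BF\lau z$. Then $\chi(z)$ acts on every $P$-torsor over $B\lau z$, compatibly with all isomorphisms and with $\sigma^*$. We call a point $t\in\bar T$ \emph{basic} if there are such a $\chi$ and an integer $m>0$ for which the $\sigma^m$-linear operator $\chi(z)^{-1}\tau^m$ has only the slope zero on the geometric fiber of $\iota_*\uL_0$ at $t$. For connected reductive $P$ this is the notion of Kottwitz \cite[\S\,5]{Ko}.

\begin{theorem}\label{ThmBasic}
Let $\bar T$ be connected and view it as an $R$-scheme with $\xi=0$. Assume that $\uL_0$ is bounded by $\hat Z$ and that $\bar T$ has a basic point. Then $\RZ$ is a formal scheme if and only if the Newton polygon of $\uL_0$ is constant.
\end{theorem}

\begin{proof}
One direction is Theorem~\ref{ThmMain}. For the other, choose $m$ and $\chi$ for a basic point. After replacing the pair by a multiple we may assume that $\sigma^m$ fixes $\kappa$. Put $\psi=\chi(z)^{-1}\tau^m$, and let $T_\chi\subset\bar T$ be the non-empty set on which $\psi$ has only the slope zero. On $T_\chi$ the slopes of $\tau$ are the weights of $\iota\circ\chi$ divided by $m$. So it suffices to show that $T_\chi$ is open and closed, and we may check this on an affine open subscheme $\Spec A$.

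The results of Section~\ref{SectSplit} hold with $\sigma^m$ in place of $\sigma$. They show that $T_\chi$ is constructible, and that it consists of the points at which $d(\psi^n\Lambda_0,\Lambda_0)$ is bounded in $n$. In particular $T_\chi$ is stable under specialization.

Since $\sigma^{mn}$ is an $R$-algebra endomorphism of $A$, the shtuka $(\sigma^{mn})^*\uL_0$ is bounded by $\hat Z$. Together with the quasi-isogeny $\chi(z)^{-n}\tau^{mn}$ it defines a point of $\CM(A)$ with lattice $\psi^n\Lambda_0$. If $\CM$ is a formal scheme, then Theorem~\ref{ThmCriterion}(c) applied to these points shows that $T_\chi$ is stable under generization. Hence it is open and closed.
\end{proof}

\subsection{Jumps Which Preserve Representability}

\begin{lemma}\label{LemmaTwoSlopes}
Let $N$ be a direct sum of isocrystals over $V$ whose generic fibers pairwise have no slope in common. Assume that each summand is of one of the following types.
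\begin{itemize}
\item[(i)] Its two fibers have the same Newton polygon.
\item[(ii)] Its generic fiber is the sum of two simple isocrystals of different slopes, and its special fiber is not isoclinic.
\end{itemize}
Then all $c$-bounded lattices satisfy $d(\Lambda,\Lambda_0)\le C'\bigl(d_k(\Lambda,\Lambda_0)+1\bigr)$ for a constant $C'$ which depends only on $r$ and $c$.
\end{lemma}

\begin{proof}
All implied constants in this proof depend only on $r$ and $c$. We first prove the following claim, using the minimal lattices of de Jong and Oort \cite[\S\,5]{dJO}.

\medskip\noindent
\emph{Claim.} Any two $c$-bounded lattices $L,L'$ in a simple isocrystal over $K$ satisfy $d(L,z^nL')=O(1)$ for some $n\in\BZ$.

\medskip\noindent
Let the isocrystal have rank $h$ and slope $a/h$, so that $a$ and $h$ are coprime. By Lemma~\ref{LemmaSplit} we may assume that $L$ and $L'$ are split. Give the operator $z^i\tau^j$ the weight $ih+ja$, which is the valuation of its determinant. Let $L^+$ be the sum of the images of $L$ under all such operators of weight $\ge0$. As $L$ is fixed by the operator $z^{-sa/h}\tau^s$ of weight zero, it suffices to use those with $0\le j<s$, and for these $i\ge-sc$. Hence $L^+$ is a lattice with $d(L,L^+)=O(1)$.

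So we may assume that all operators of weight $\ge0$ map $L$ and $L'$ into themselves. Let $\pi$ be an operator of weight one. Then $L/\pi L$ has length one and $\pi^hL=zL$, and likewise for $L'$. Let $e\in\BZ$ be minimal with $\pi^eL'\subset L$. Then $L=\pi^eL'+\pi L$, and by iteration $L=\pi^eL'+zL$. Therefore $L=\pi^eL'$, which has distance at most one from some $z^nL'$. This proves the claim.

\medskip
By Lemma~\ref{LemmaSplit} we may assume, after enlarging $c$, that $\Lambda$ and $\Lambda_0$ are generically split. By \eqref{EqEigen} they then decompose according to the summands of $N$, first over $K$ and hence over $V$. So we can treat each summand separately. Type (i) is covered by Proposition~\ref{PropConstant}.

For type (ii) write $\Lambda_{0,K}=L_1\oplus L_2$ with $\varphi L_i=z^{a_i}L_i$ and $0<|a_1-a_2|\le2sc$. By the claim $\Lambda_K$ has distance $O(1)$ from some $z^{n_1}L_1\oplus z^{n_2}L_2$. Choose $m,j\in\BZ$ with $m+ja_i=n_i+O(1)$ for $i=1,2$. Then $d(\Lambda,z^m\varphi^j\Lambda_0)=O(1)$. Applying \eqref{EqSlope} over $k$ we obtain
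\[
|m+js\mu|\;\le\;d_k(\Lambda,\Lambda_0)+O(1)\qquad\text{for every slope $\mu$ of $N_k$.}
\]
The integers $s\mu\in[-sc,sc]$ take at least two values. So $|j|$ and $|m|$ are $O(d_k(\Lambda,\Lambda_0)+1)$. The lemma follows because $d(\Lambda,\Lambda_0)\le|m|+|j|sc+O(1)$.
\end{proof}

Let $v$ be a break point of a Newton polygon $\nu$. Consider the points of $\BZ^2$ other than $v$ which lie on or above $\nu$. We say that the lower boundary of their convex hull arises from $\nu$ by \emph{cutting off $v$}. These are the minimal jumps, because every other Newton polygon above $\nu$ with the same end points lies on or above one of them. We call $v$ \emph{admissible} if the two edges of $\nu$ at $v$ contain no integral points except their ends, and the triangle spanned by these edges has an integral point in its interior.

\begin{theorem}\label{ThmExplicit}
Let $\uL_0$ be a local $\GL_r$-shtuka over a $\kappa$-scheme $\bar T$, and take $\iota$ to be the identity.
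\begin{enumerate}
\item Let $r=2$. Then $\RZ$ is a formal scheme for all bounds $\hat Z$ if and only if the locus where $\uL_0$ is isoclinic is open.
\item Let $r$ be arbitrary. Assume that under each specialization in $\bar T$ the Newton polygon either stays the same or changes by cutting off one break point. Then $\RZ$ is a formal scheme for all bounds $\hat Z$ if and only if every break point that is cut off is admissible.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the pullbacks $N$ of $\uL_0$ along all morphisms $\Spec V\to\bar T$. If all of them satisfy the hypothesis of Lemma~\ref{LemmaTwoSlopes}, then by (B2) condition (c) of Theorem~\ref{ThmCriterion} holds for every bound over every affine open subscheme of $\bar T$. If one of them has an escaping sequence, then the functor is not a formal scheme for some bound $\hat Z_c$.

(a) The isoclinic locus is constructible. If it is not open, it is not stable under generization, and Lemma~\ref{LemmaEscape}(a) gives an escaping sequence. Now assume that it is open. If $N_K$ is isoclinic, a generically split lattice satisfies $\varphi\Lambda=z^a\Lambda$, and so $N$ is of type (i). If $N_K$ is not isoclinic, then neither is $N_k$ by openness, and $N$ is of type (ii).

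(b) If the Newton polygon of $N$ does not change, then $N$ is of type (i). Otherwise let $v$ be the break point that is cut off, and let $\lambda_1<\lambda_2$ be the slopes of the edges at $v$. Let $v_1,v_2\ne v$ be the integral points on these edges which are closest to $v$. The polygon changes only between $v_1$ and $v_2$, and the new slopes there lie strictly between $\lambda_1$ and $\lambda_2$. By repeated use of Lemma~\ref{LemmaPeel}(a) we can therefore write $N=N'\oplus N''$, where $N''$ is of type (i) with slopes outside $[\lambda_1,\lambda_2]$, and $N'_K$ has the slopes $\lambda_1$ and $\lambda_2$.

If one of the two edges has an integral point besides its ends, then its slope occurs in $N'_k$ with smaller but non-zero multiplicity. Lemmas~\ref{LemmaPeel}(b) and~\ref{LemmaEscape}(b) then give an escaping sequence. Otherwise $N'_K$ is the sum of two simple isocrystals. If the triangle has no interior integral point, then $N'_k$ is isoclinic, and Lemma~\ref{LemmaEscape}(a) gives an escaping sequence. In the remaining case $v$ is admissible, $N'$ is of type (ii), and Lemma~\ref{LemmaTwoSlopes} applies to $N$.
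\end{proof}

\begin{example}\label{ExRank4}
Let $\bar T=\Spec\kappa[t]$. For $a\in\BZ$ and $n\ge2$ consider the local $\GL_2$-shtuka $\uL(a,n)$ with trivial torsor and
\[
\tau\;=\;z^a\begin{pmatrix}t+z&z^n\\1&0\end{pmatrix}\sigma .
\]
Where $t\ne0$, the operator $z^{-a}\tau$ is not nilpotent modulo $z$, so the slopes are $a$ and $a+n$. At $t=0$ the matrix has entries in $\BF\lau z$, so the slopes are the valuations of the eigenvalues, namely $a+1$ and $a+n-1$. By Theorem~\ref{ThmExplicit}(a) all bounded Rapoport--Zink functors of $\uL(a,n)$ are formal schemes if and only if $n\ge3$. So a constant Newton polygon is not necessary for representability.

Now consider the two families
\[
\uL_0\;=\;\uL(-1,3)\oplus\uL(-2,3)\qquad\text{and}\qquad\uL_0'\;=\;\uL(-1,2)\oplus\uL(-2,4).
\]
Both have the slopes $(-2,-1,1,2)$ for $t\ne0$ and $(-1,0,0,1)$ for $t=0$. So they are isogenous at every geometric point. Every pullback of $\uL_0$ to a valuation ring $V$ satisfies the hypothesis of Lemma~\ref{LemmaTwoSlopes}. Hence all its bounded Rapoport--Zink functors are formal schemes locally formally of finite type. The first summand of $\uL_0'$ becomes isoclinic at $t=0$, so by Lemma~\ref{LemmaEscape}(a) the functor of $\uL_0'$ is not a formal scheme for some bound $\hat Z_c$. Thus no condition on the isogeny classes of the geometric fibers is both necessary and sufficient for representability.
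\end{example}

\end{document}
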